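# Distribution-Free Prediction for a Network Population from a Single Random Walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study prediction for a uniformly chosen node of a network of known size $n$ when the data come from one random walk. Existing guarantees for this problem require a graph model or a mixing condition. We construct a degree-weighted split conformal procedure that is finite-sample valid for every undirected graph, every configuration of responses, and every seed. We also determine how long the walk must be for such a guarantee to be informative. For average degree $d$ with $\log n\ll d\le\sqrt n/\log n$, the threshold is $\sqrt n$ if degrees and repeated visits are recorded, $\sqrt{n/d}$ if edges among visited nodes are also recorded, and $\sqrt n/d$ if neighbors and their degrees are listed. Above the threshold, our procedure attains the oracle quantile on a class of sparse graphon models that allows power-law degrees. Below it, every universally valid procedure has infinite expected length on Erdős–Rényi graphs, even with adaptive crawling. The main tool is a capture–recapture inequality that holds for any reversible Markov chain from any initial state.

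## 1 Introduction

Many networks can be sampled only by following links. The resulting sample is dependent, favors nodes of high degree, and may never leave the community in which it started. The analyst nevertheless wants conclusions about the whole population.

Conformal prediction (Vovk et al., 2005) gives finite-sample coverage for exchangeable data, and Lunde, Levina and Zhu (2023) extended it to regression with network covariates. Lunde (2023) obtained two kinds of results for link-tracing samples. For ego and snowball samples, coverage holds in finite samples, but only for a test node inside the sample. For a random walk, coverage holds for the population, but only asymptotically and under a graphon bounded away from zero and infinity. On a Twitch network with large hubs, the random walk method covered 78–82% of test nodes at a nominal level of 90%. Graphs with hubs or several components were left open.

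Other work also rests on assumptions about the process generating the data. Coverage bounds for dependent sequences involve mixing or related coefficients (Oliveira et al., 2024; Zheng and Proutiere, 2024; Barber and Pananjady, 2025). The finite-sample results of Lunde et al. (2026) concern sampled entries of an array and require symmetry conditions. Checking a mixing condition from one path is itself expensive, since the intervals of Hsu et al. (2019) need a path of length at least of order $n$.

In this paper, we show that no assumption on the population is needed once its size is known. From one random walk we build a prediction set $\widehat C$ such that, for a uniformly chosen node $I$,
$$
P\big(Y_I\in\widehat C(X_I)\big)\ge 1-\alpha\quad\text{for every graph, all data, and every seed.}\tag{1}
$$
The idea is to count the covered nodes by capture–recapture. A walk confined to part of the graph meets its own past too often. This lowers the count and so widens the prediction set.

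Since $\widehat C=\mathbb R$ satisfies (1), we also ask when (1) is compatible with informative sets. The answer is a threshold $\sqrt{n/d^r}$ for the number of visited nodes, where $r\in\{0,1,2\}$ describes what a visit reveals. Above it, requiring (1) costs nothing asymptotically. Below it, no crawling strategy satisfying (1) is informative.

Counting collisions is an old idea. Chao (1987) used it to bound a population size from below under unequal catchability. Network size has been estimated from repeated nodes (Katzir et al., 2011), induced edges (Kurant et al., 2012; Khan et al., 2018), and common neighbors (Hardiman and Katzir, 2013), with analyses that rely on mixing or on a graph model.

Closest to our work are two papers that certify mixing by comparing *independent walks restarted from the seed*, following Goldreich and Ron (2000). Benjamini and Morris (2007) treat regular graphs of known size, using order $t_{\rm mix}\sqrt n\log n$ steps. Ben-Hamou, Oliveira and Peres (2018) treat connected graphs with a known number of edges, using roughly $t_{\rm mix}^{3/4}\sqrt{|E|}$ steps. For a single path, birthday theorems are known under mixing conditions (Kim et al., 2010) and for non-backtracking walks (Dozier, 2026; Bencs et al., 2026). These bound the time of the first collision. We need the collision *rate*, with the correct leading constant, on an arbitrary set of nodes and from an arbitrary start. To our knowledge, no such inequality was available.

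Section 2 describes the sampling model and the procedure. Section 3 establishes validity, and Section 4 gives the threshold. Section 5 discusses limitations. Proofs are in the Appendix.

## 2 Problem Setup and Notation

### 2.1 Population and Sampling Model

A *population* is an undirected graph on $[n]=\{1,\dots,n\}$, with adjacency matrix $A$, degrees $D_i$ and neighbor sets $\mathcal N(i)$, together with covariates $X_i$ and responses $Y_i\in\mathbb R$. We treat it as fixed. A guarantee for every fixed population holds under every random model by conditioning. The analyst knows $n$. The test node $I$ is uniform on $[n]$ and independent of the sampling.

The walk has kernel $P(i,j)=A_{ij}/D_i$ and starts at an arbitrary seed. If the seed is isolated, we return $\mathbb R$. An initial training segment is used, in any way, to choose a real-valued score $s(x,y)$ and a degree floor $d_0>0$. We condition on this segment and write $S_i=s(X_i,Y_i)$. A later segment
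$$\mathcal X_{-2\ell},\dots,\mathcal X_{m+2\ell},\qquad m=J\ell,$$
is used for calibration. Here $J$ and $\ell$ are positive integers.

### 2.2 Observation Levels

- **Level 0.** A visit to $i$ reveals $X_i$, $Y_i$, $D_i$, and whether and when $i$ was visited before.
- **Level 1.** In addition, the edges among visited nodes are revealed.
- **Level 2.** In addition, a visit reveals the identities and degrees of the node's neighbors.

At level $r$ one can compute $P^r(i,j)$ for visited nodes $i,j$, because
$$
P^0(i,j)=\mathbf 1(i=j),\qquad P^1(i,j)=\frac{A_{ij}}{D_i},\qquad P^2(i,j)=\frac1{D_i}\sum_{k\in\mathcal N(i)\cap\mathcal N(j)}\frac1{D_k}.
$$

### 2.3 Capture–Recapture Calibration

For a set $B\subseteq\{i:D_i\ge d_0\}$, let $f(i)=d_0\mathbf 1(i\in B)/D_i\in[0,1]$. Define the capture rate and the recapture rate by
$$
L(B)=\frac1m\sum_{t=1}^m f(\mathcal X_t),\qquad Z(B)=\frac1m\sum_{t=1}^m Z_t,
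$$
where
$$
Z_t=\frac1{\ell^2}\sum_{i,k=0}^{\ell-1}P^r(\mathcal X_{t-i},\mathcal X_{t+r+k})\,f(\mathcal X_{t+r+k})^2 .
$$
Thus $Z_t$ is a weighted count of contacts between the recent past and the near future at time $t$. For $\delta\in(0,1)$, put $\Lambda=\log(6J^3/\delta)$ and
$$
\varepsilon=10\sqrt{\frac\Lambda J}+\sqrt{\frac{r\{\Lambda+\log(nm)\}}{\ell}},\qquad
\widehat N(B)=\frac{(L(B)-\varepsilon)_+^2}{Z(B)},
$$
with $\widehat N(B)=0$ if $Z(B)=0$.

Now take $\delta\le\alpha<1$. Let $p=(1-\alpha)/(1-\delta)$ and $B_q=\{i:S_i\le q,\ D_i\ge d_0\}$. With $\inf\emptyset=\infty$, our prediction set is
$$
\widehat C(x)=\{y:s(x,y)\le\hat q\},\qquad
\hat q=\inf\big\{q:\widehat N(B_{q'})\ge pn\text{ for all }q'\ge q\big\}.\tag{2}
$$
The method of Lunde (2023) in effect estimates $|B_q|$ by $(2|E|/d_0)L(B_q)$. Apart from the margin $\varepsilon$, we replace the constant $2|E|/d_0$ by the observed ratio $L/Z$. The number of edges is therefore not needed. Scanning thresholds from the top is a device of Bates et al. (2021).

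## 3 Finite-Sample Validity on Arbitrary Graphs

We state the main inequality for any reversible chain. It thus also covers weighted and Metropolis–Hastings walks.

**Theorem 3.1 (Capture–Recapture Without Mixing).** *Let $P$ be a Markov kernel on at most $n$ states, and suppose $D_iP(i,j)=D_jP(j,i)$ for positive numbers $D_i$. Let $0\le r\le\ell$ be an integer and let $B\subseteq\{i:D_i\ge d_0\}$. Then, for every initial distribution, with probability at least $1-\delta$,*
$$
|B|\,Z(B)\ge (L(B)-\varepsilon)_+^2 .
$$
*In particular, $\widehat N(B)$ is a level $1-\delta$ lower confidence bound for $|B|$.*

The margin $\varepsilon$ does not depend on the kernel, and the chain need not be irreducible. If $P$ is symmetric, $r=0$ and $B=[n]$, the theorem says that $Z\ge(1-\varepsilon)_+^2/n$. Independent uniform draws have $EZ\le 1/n+1/\ell^2$, so the leading constant is sharp. Reversibility cannot be dropped. Rotation around a directed cycle of length $m+4\ell+1$ has $L=1$ and $Z=\ell^{-2}$, which violates the inequality when $\ell\gg J\gg1$.

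We now outline the proof. Under stationarity, the past and the future are independent copies given the present, as exploited by Besag and Clifford (1989) and Chikina et al. (2017). Cauchy–Schwarz then gives the inequality in expectation. Two difficulties remain.

First, the expected number of contacts might come from rare, large clumps that the observed path never meets. We discount clumps by a last-exit argument of the kind used for capacities. Lemma A.2 shows that the amount discounted is controlled by contacts of the walk with its own past.

Second, the walk may be far from stationarity throughout. We combine forward and backward martingales, in the spirit of Lyons and Zheng (1988). The backward argument is needed only for transitions of small density, and after such a transition the walk is dominated by a multiple of the stationary measure.

**Theorem 3.2 (Validity for the Population).** *For every population, seed and training algorithm, and for $r\in\{0,1,2\}$ with $r\le\ell$, the set (2) satisfies*
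$$
P\left(\frac1n\sum_{i=1}^n\mathbf 1\{Y_i\in\widehat C(X_i)\}\ge\frac{1-\alpha}{1-\delta}\right)\ge1-\delta .
$$
*Consequently, (1) holds.*

Theorem 3.1 also applies to prevalence, the usual target of link-tracing surveys. Applying it to a set and to its complement gives the following.

**Corollary 3.3.** *Let $T\subseteq[n]$ be a trait observed at each visit, and let $U_0=\{i:D_i\ge d_0\}$. For every graph and seed, the interval*
$$
\big[\,\widehat N(U_0\cap T)/n,\ \ 1-\widehat N(U_0\setminus T)/n\,\big]
$$
*contains $|T|/n$ with probability at least $1-2\delta$.*

## 4 The Sample Size Threshold

### 4.1 Efficiency Above the Threshold

We begin with deterministic graphs. Let $\mathcal V_0$ be the component of the seed. Let $\mathrm{vol}=\sum_{i\in\mathcal V_0}D_i$ and $\pi(i)=D_i/\mathrm{vol}$, and let $1=\lambda_1>\lambda_2\ge\cdots$ be the eigenvalues of $P$ on $\mathcal V_0$. Define
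$$
U=\{i\in\mathcal V_0:D_i\ge d_0\},\qquad \beta=\frac{nd_0}{\mathrm{vol}},\qquad \tau_r^2=1+\sum_{j\ge2}\frac{\lambda_j^{2r}}{(1-\lambda_j)^2}.
$$
For $r=0$, this spectral sum appears in the study of intersection times by Peres et al. (2017). Let $q_U(a)$ be the smallest $q$ such that at least $an$ nodes of $U$ have $S_i\le q$.

**Theorem 4.1 (Efficiency on General Graphs).** *Fix $r$, $\alpha$ and $\eta>0$. Consider a sequence of populations, scores and tuning parameters with $|U|\ge(1-\alpha+\eta)n$. Suppose that*
$$
\|\mathcal L(\mathcal X_{-2\ell})-\pi\|_{TV}\to0,\qquad \delta\to0,\qquad \frac\varepsilon\beta\to0,\qquad \frac{\tau_r^2}{\beta\ell^2}\to0 .
$$
*Then $P\{q_U(1-\alpha)\le\hat q\le q_U(1-\alpha+\eta)\}\to1$.*

There is no condition on the maximum degree, and the graph may be disconnected. Nodes in other components are counted as uncovered, since the walk carries no information about their responses.

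**Setting 1 (Sparse Graphon Model with Hubs).** The triplets $(X_i,Y_i,\xi_i)$ are i.i.d., with $\xi_i$ uniform on $[0,1]$. Given the triplets, edges are independent with probabilities $\min\{1,\rho_nw(\xi_i,\xi_j)\}$, where $\rho_n\le1$ and $w$ is symmetric. For some integrable $\theta\ge1$ and constants $c,C>0$,
$$c\,\theta(u)\theta(v)\le w(u,v)\le C\,\theta(u)\theta(v).$$
We write $d=n\rho_n$ and assume $d/\log n\to\infty$.

The case $\theta\equiv1$ is the class considered by Lunde (2023). Unbounded $\theta$ allows power-law degree distributions with any exponent above 2. Let $q^*(a)$ be the $a$-quantile of $S_1,\dots,S_n$, which is the cutoff of an oracle who sees every response.

**Theorem 4.2 (Efficiency for Sparse Graphons).** *In Setting 1, fix $r\in\{0,1,2\}$. Start from any seed, train on $m$ steps, and discard the next $m$ steps. Let $d_0$ be the smallest degree seen in training, and let $\delta=1/J$. Suppose that $J\to\infty$, $J\le\ell$, and*
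$$\ell\big/\max\big\{\sqrt{n/d^r},\,\log n\big\}\to\infty .$$
*Then, for every training algorithm and every $\eta\in(0,\alpha)$,*
$$P\{q^*(1-\alpha)\le\hat q\le q^*(1-\alpha+\eta)\}\to1 .$$
*In particular, if the scores are distinct, the fraction of covered nodes tends to $1-\alpha$ in probability.*

The walk has at most $4m$ steps once $J\ge4$. Suitable $J$ and $\ell$ therefore exist whenever the budget is $\omega(\sqrt{n/d^r}+\log n)$. The fitted score is not required to converge.

### 4.2 Impossibility Below the Threshold

For the lower bound we allow any adaptive link-tracing design. The edges at each node are numbered in an independent, uniformly random order, and we call these numbers *ports*. A *level-$r$ crawler* knows $n$ and starts at the seed. In each move it selects a visited node and one of its ports, and visits the other endpoint. It then learns the level-$r$ information and the port through which it entered. At level 2 it also learns which neighbor lies behind each port.

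Moves may depend on all earlier observations and on private randomness. Nodes are named in order of first appearance, so names carry no information. Random walks and snowball samples are special cases.

**Theorem 4.3 (Lower Bound for All Crawlers).** *Suppose a level-$r$ crawler makes at most $m\ge1$ moves and outputs a set $\widehat C$ satisfying (1) for every connected population of size $n$ and every seed. Run it from node 1 of an Erdős–Rényi graph $G(n,d/n)$, with i.i.d. data independent of the graph. If*
$$d/\log n\to\infty,\qquad m^2d^r/n\to0,\qquad md/n\to0,$$
*then*
$$\inf_{x,y}P\big(y\in\widehat C(x)\big)\ge1-\alpha-o(1).$$
*In particular, for large $n$, $\widehat C(x)$ has infinite expected length for every $x$.*

The crawler thus does no better than returning $\mathbb R$ with probability $1-\alpha$ and $\emptyset$ otherwise. The third condition follows from the second if $r\ge1$ or $d\le\sqrt n$. Erdős–Rényi graphs belong to Setting 1. Hence, for $\log n\ll d\le\sqrt n/\log n$, Theorems 4.2 and 4.3 match with no logarithmic gap:

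| Information at a visit | No valid crawler is informative | One random walk attains the oracle |
|---|---|---|
| Level 0: degrees and repeats | $m\ll\sqrt n$ | $m\gg\sqrt n$ |
| Level 1: induced edges | $m\ll\sqrt{n/d}$ | $m\gg\sqrt{n/d}$ |
| Level 2: neighbors and their degrees | $m\ll\sqrt n/d$ | $m\gg\sqrt n/d$ |

The proof hides most of the population behind one edge, as in a remark of Benjamini and Morris (2007). It then uses the tree-like appearance of a short exploration, as Ben-Hamou et al. (2018) do for cubic graphs.

## 5 Discussion

One random walk can certify how much of a population a prediction rule covers. On Erdős–Rényi graphs, this becomes possible at the sample size at which the observed part of the network begins to contain cycles. By contrast, $\omega(\log n)$ steps suffice when a bounded graphon model is taken on trust (Lunde, 2023).

Our results are theoretical, and the constants are conservative. At $\alpha=0.1$, the stated margin needs $J$ in the millions before (2) is informative, so practical use will require sharper constants. We have identified the threshold, but not the optimal rate of convergence above it. The lower bound is proved for Erdős–Rényi graphs, and particular graphs with hubs may be easier. Finally, although the population is arbitrary, the sampling mechanism must be a reversible chain whose weights are observed. Unknown referral bias is not covered.

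## Appendix A: Proofs for Section 3

Write $E_y$ for expectation when the chain starts at $y$ at time 0. Write $\mathbb P_D$ and $\mathbb E_D$ for the two-sided stationary chain whose marginal is the *unnormalized* measure $D$. This finite measure is invariant under shifts and reflections of time.

**Lemma A.1.** *Let $(\mathcal G_t)$ be a filtration, let $b\ge1$ be an integer, and let $U_t$ be $\mathcal G_{t+b}$-measurable for $1\le t\le N$. For $x>0$, each of the following holds with probability at least $1-e^{-x}$, conditionally on $\mathcal G_1$.*

*(a) If $E[e^{U_t}\mid\mathcal G_t]\le1$ for all $t$, then $\sum_tU_t\le bx$.*

*(b) If $U_t\in[0,2]$ for all $t$, then $\sum_t(U_t-E[U_t\mid\mathcal G_t])\le\sqrt{2bNx}$.*

*Proof.* For (a), the exponential of the sum over one residue class modulo $b$ has conditional mean at most 1. By convexity, so does $\exp(b^{-1}\sum_tU_t)$. Now use Markov's inequality. For (b), Hoeffding's lemma lets us apply (a) to $u(U_t-E[U_t\mid\mathcal G_t])-u^2/2$. Take $u=\sqrt{2bx/N}$. ∎

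For $K>0$ let $\chi(z)=1-e^{-z/K}$, which is increasing, concave and subadditive on $[0,\infty)$. For a function $V\ge0$ on the state space, define
$$e_V(y)=E_y\,\chi\Big(\sum_{u=0}^{\ell-1}V(\mathcal X_u)\Big).$$

**Lemma A.2.** *Let $v_1,\dots,v_N\ge0$, $V^{(j)}=v_1+\dots+v_j$ and $V=V^{(N)}$. Then*
$$\sum_yD_yV(y)e_V(y)\le8\sum_{j=1}^N\sum_yD_yv_j(y)e_{V^{(j)}}(y).$$

*Proof.* Let $R$, $R_j$ and $R^{(j)}$ be the sums of $V$, $v_j$ and $V^{(j)}$ along $\mathcal X_0,\dots,\mathcal X_{\ell-1}$. Let $R'$ be the sum of $V$ along $\mathcal X_\ell,\dots,\mathcal X_{2\ell-1}$. By shift invariance and subadditivity,
$$\ell\sum_yD_yV(y)e_V(y)\le\mathbb E_D[R\chi(R+R')]\le\mathbb E_D[R\chi(R)]+\mathbb E_D[R\chi(R')].$$
Reflection exchanges $R$ and $R'$. Also $R\chi(R')+R'\chi(R)\le R\chi(R)+R'\chi(R')$, since $\chi$ is increasing. So the right side is at most $2\,\mathbb E_D[R\chi(R)]$. By concavity and monotonicity,
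$$R\chi(R)\le2\int_0^R\chi(z)\,dz\le2\sum_jR_j\chi(R^{(j)}).$$
For each $0\le u<\ell$, the window $[0,\ell)$ is contained in $(u-\ell,u]\cup[u,u+\ell)$. Subadditivity and reflection about $u$ give
$$\mathbb E_D[v_j(\mathcal X_u)\chi(R^{(j)})]\le2\sum_yD_yv_j(y)e_{V^{(j)}}(y).$$
Summing over $u$ and $j$ completes the proof. ∎

*Proof of Theorem 3.1.* We may assume that $B\ne\emptyset$ and $\varepsilon<1$. Then $J>100$ and $\Lambda>15$. Continue the chain indefinitely, and let $(\mathcal F_t)$ be its natural filtration.

Fix $\lambda\in\{1/J,2/J,\dots,1\}$ and put $H=|B|/\lambda$. Define
$$
Q=\frac1\ell\sum_{k=0}^{\ell-1}P^{r+k},\qquad F_o(y)=HQ(o,y)f(y),\qquad a_t(y)=\frac1\ell\sum_{i=0}^{\ell-1}P^r(\mathcal X_{t-i},y)f(y),
$$
$$
W_t=\sum_ya_t(y)\{F_{\mathcal X_t}(y)\wedge2\},\qquad W=\frac1m\sum_{t=\ell}^mW_t .
$$
Since $\sum_ya_t(y)\le1$, we have $W\le2$.

**Step 1: removing clumps.** We show that, with probability at least $1-e^{-\Lambda}$,
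$$HZ\ge W-16\sqrt{\Lambda/J}.\tag{3}$$
Let $v_s(y)=H\ell^{-2}P^r(\mathcal X_s,y)f(y)^2$ and $V_t=\sum_{s=t-\ell+1}^tv_s$. Then $V_t=Ha_tf/\ell$ is $\mathcal F_t$-measurable, and
$$HZ_t=\sum_{k=0}^{\ell-1}V_t(\mathcal X_{t+r+k}).$$
Take $K=4\sqrt{J/\Lambda}$ in the definition of $\chi$, and set
$$h_t=E[\chi(HZ_t)\mid\mathcal F_t]=\sum_yP^r(\mathcal X_t,y)e_{V_t}(y).$$

For nonnegative $c_0,\dots,c_{\ell-1}$ with tail sums $T_k=\sum_{j\ge k}c_j$,
$$K\chi(T_0)=\int_0^{T_0}e^{-z/K}dz\ge\sum_kc_ke^{-T_k/K}.$$
Apply this with $c_k=V_t(\mathcal X_{t+r+k})$, and bound $T_k$ by the sum of $V_t$ over the $\ell$ times starting at $t+r+k$. The Markov property at that time gives
$$
Kh_t\ge\sum_ya_t(y)F_{\mathcal X_t}(y)\{1-e_{V_t}(y)\}\ge W_t-2\sum_ya_t(y)e_{V_t}(y).\tag{4}
$$

Because $D_yf(y)=d_0$ on $B$,
$$D_yV_t(y)=\frac{Hd_0}{\ell}a_t(y),\qquad D_yv_s(y)\le\frac{Hd_0}{\ell^2}P^r(\mathcal X_s,y).$$
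Apply Lemma A.2 to the realized functions $v_{t-\ell+1},\dots,v_t$, in chronological order. The partial sum ending at $v_s$ is at most $V_s$, so
$$\sum_ya_t(y)e_{V_t}(y)\le\frac8\ell\sum_{s=t-\ell+1}^th_s .$$
Inserting this in (4) and summing over $\ell\le t\le m$ yields $(K+16)\sum_{t=1}^mh_t\ge mW$.

Next, $E[e^{h_t-HZ_t/K}\mid\mathcal F_t]=e^{h_t}(1-h_t)\le1$, and $Z_t$ is $\mathcal F_{t+2\ell}$-measurable. By Lemma A.1(a), with probability at least $1-e^{-\Lambda}$,
$$HZ\ge\frac{K}{K+16}W-\frac{2K\Lambda}J\ge W-\frac{32}K-\frac{2K\Lambda}J .$$
This is (3).

**Step 2: passing to visited nodes.** Define
$$\zeta_t=\frac1\ell\sum_{i=0}^{\ell-1}f(\mathcal X_{t-r-i})\{2-F_{\mathcal X_t}(\mathcal X_{t-r-i})\}_+\in[0,2].$$
This is a function of $\mathcal X_{t-2\ell+1},\dots,\mathcal X_t$. Write $\zeta[a,b]=\sum_{t=a}^b\zeta_t$ and $\Lambda'=\Lambda+\log(nm)$.

For a fixed state $o$, let $g_o=f\cdot(F_o\wedge2)\in[0,2]$. By Lemma A.1(b) and a union bound, with probability at least $1-e^{-\Lambda}$,
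$$\frac1\ell\sum_{i=0}^{\ell-1}(P^rg_o)(\mathcal X_{t-i})\ge\frac1\ell\sum_{i=0}^{\ell-1}g_o(\mathcal X_{t-i+r})-\sqrt{2r\Lambda'/\ell}$$
for all $o$ and all $\ell\le t\le m$. For $r=0$ this is an identity.

Take $o=\mathcal X_t$, so that the left side is $W_t$. Moving the window on the right back by $2r$ steps changes the average by at most $4r/\ell$. Since $g_o=2f-f(2-F_o)_+$,
$$W_t\ge\frac2\ell\sum_{i=0}^{\ell-1}f(\mathcal X_{t-r-i})-\zeta_t-\sqrt{2r\Lambda'/\ell}-4r/\ell .$$
When we sum over $\ell\le t\le m$, all but at most $2\ell$ of the terms $f(\mathcal X_1),\dots,f(\mathcal X_m)$ receive full weight. Therefore
$$W\ge2L-\frac4J-\frac{\zeta[1,m]}m-\sqrt{2r\Lambda'/\ell}-\frac{4r}\ell.\tag{5}$$

**Step 3: time reversal.** Put $\kappa=\lambda+2\sqrt{\Lambda/J}$. We show that
$$P(\zeta[1,m]>m\kappa+10\ell)\le4J^2e^{-\Lambda}.\tag{6}$$

First work under $\mathbb P_D$. The reversed chain has kernel $P$, so the conditional mean of $\zeta_t$ given $(\mathcal X_u)_{u\ge t}$ is
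$$\frac1H\sum_{y\in B}F_{\mathcal X_t}(y)\{2-F_{\mathcal X_t}(y)\}_+\le\frac{|B|}H=\lambda .$$
Apply Lemma A.1(b) in reversed time with $b=2\ell$. Given $(\mathcal X_u)_{u\ge t}$, the event $\zeta[t-m+1,t]>m\kappa$ has conditional probability at most $e^{-\Lambda}$.

Suppose $\zeta[1,m]>m\kappa+5\ell$. The times $t\le m$ with $\zeta[1,t]>m\kappa+4\ell$ then carry total $\zeta$-weight at least $\ell$. Each such time satisfies $\zeta[1,t-2\ell]>m\kappa$. Moreover, $\zeta_t$ is determined by $(\mathcal X_u)_{u\ge t-2\ell}$, and $\mathbb E_D\zeta_t\le2d_0|B|$. Hence
$$
\mathbb P_D(\zeta[1,m]>m\kappa+5\ell)\le\frac1\ell\sum_{t=1}^m\mathbb E_D\big[\zeta_t\mathbf 1\{\zeta[1,t-2\ell]>m\kappa\}\big]\le2Jd_0|B|e^{-\Lambda}.\tag{7}
$$

Now return to the actual initial distribution. The sum $\zeta[t+2\ell,t+2\ell+m-1]$ depends only on the path after time $t$. Let $\varphi(o)$ be the probability that it exceeds $m\kappa+5\ell$, given $\mathcal X_t=o$. By (7) and shift invariance,
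$$\sum_oD_o\varphi(o)\le2Jd_0|B|e^{-\Lambda}.$$

Suppose $\zeta[1,m]>m\kappa+10\ell$. The times $t\ge1$ with $\zeta[t,m]>m\kappa+9\ell$ then carry $\zeta$-weight at least $\ell$. Each satisfies $\zeta[t+2\ell,m]>m\kappa+5\ell$. By the Markov property,
$$
\ell\,P(\zeta[1,m]>m\kappa+10\ell)\le\sum_{t=1}^mE[\zeta_t\varphi(\mathcal X_t)]
\le\sum_sE\Big[f(\mathcal X_s)\sum_oQ(\mathcal X_s,o)\{2-F_o(\mathcal X_s)\}_+\varphi(o)\Big],
$$
where $s=t-r-i$ takes at most $2m$ values. For $y\in B$, reversibility gives $Q(y,o)=D_oF_o(y)/(Hd_0)$, and so
$$Q(y,o)\{2-F_o(y)\}_+\le\frac{D_o}{Hd_0}.$$
The sum over $s$ is therefore at most $4mJ\lambda e^{-\Lambda}$. This proves (6).

**Step 4: conclusion.** By (3), (5), (6) and a union bound, with probability at least $1-6J^3e^{-\Lambda}=1-\delta$, all $J$ values of $\lambda$ satisfy
$$\frac{|B|Z}\lambda\ge2(L-\varepsilon_0)-\lambda,\qquad\text{where }\ \varepsilon_0=9\sqrt{\frac\Lambda J}+\frac7J+\sqrt{\frac{r\Lambda'}{2\ell}}+\frac{2r}\ell .$$
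Since $J>100$, $\Lambda>15$ and $r\Lambda'/\ell<1$, we have $\varepsilon_0+1/J\le\varepsilon$. If $L\le\varepsilon$, there is nothing to prove. Otherwise, take the largest grid value $\lambda\le L-\varepsilon_0$. Then $|B|Z\ge\lambda^2\ge(L-\varepsilon)^2$. ∎

*Proof of Theorem 3.2.* Given the training segment, the nested sets $B_q$ are fixed. Let $B^*$ be the largest of them with fewer than $pn$ elements. Apply Theorem 3.1 on the non-isolated nodes. With probability at least $1-\delta$, we have $\widehat N(B^*)<pn$.

On this event, every $q$ with $|B_q|<pn$ is excluded from the set in (2), because $B_{q'}=B^*$ for some $q'\ge q$. The set $\{q:|B_q|\ge pn\}$ is closed. So either $\hat q=\infty$ or $|B_{\hat q}|\ge pn$, and in both cases at least $pn$ nodes are covered. Taking expectations gives coverage at least $p(1-\delta)=1-\alpha$. ∎

## Appendix B: Proofs for Section 4

*Proof of Theorem 4.1.* The walk stays in $\mathcal V_0$, so $\widehat N(B_q)=\widehat N(B_q\cap U)$. The preceding proof, applied to the sets $B_q\cap U$, gives the lower bound on $\hat q$.

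For the upper bound, we may assume that the calibration segment is stationary. Fix $B\subseteq U$ and put
$$b=|B|/n,\qquad L^*=L(B)/\beta,\qquad Z^*=nZ(B)/\beta^2 .$$
Note that $\pi(y)f(y)=\beta/n$ on $B$. Hence $EL^*=b$ and $\sum_y\pi(y)f(y)^2\le\beta$. The spectral decomposition gives
$$\operatorname{Var}(L^*)\le\frac{2}{m\beta\{1-\max(\lambda_2,0)\}}\le\frac{2^{r+2}\tau_r}{J\ell\beta}\to0 .$$
The limit holds because $\tau_r/(\ell\sqrt\beta)\to0$ and $1/(J^2\beta)\le\varepsilon/\beta\to0$.

Given $\mathcal X_t$, the past and the future are independent chains with kernel $P$. Therefore
$$EZ(B)=\sum_{o,y}\pi(o)Q(o,y)^2f(y)^2=\sum_y\pi(y)f(y)^2Q^2(y,y).$$
We have $Q^2(y,y)\ge\pi(y)$ for every $y$, and
$$\sum_y\{Q^2(y,y)-\pi(y)\}=\sum_{j\ge2}\left\{\frac{\lambda_j^r(1-\lambda_j^\ell)}{\ell(1-\lambda_j)}\right\}^2\le\frac{4\tau_r^2}{\ell^2}.$$
It follows that $EZ^*\le b+4\tau_r^2/(\beta\ell^2)=b+o(1)$.

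In the other direction, Theorem 3.1 gives $bZ^*\ge(L^*-\varepsilon/\beta)_+^2$ with probability tending to one. Since $(b-u)_+^2\ge b(b-2u)$ for $u\ge0$, we get $Z^*\ge b-o_P(1)$. As $(b-Z^*)_+\le1$, this implies $E(b-Z^*)_+\to0$. Thus
$$E|Z^*-b|=E(Z^*-b)+2E(b-Z^*)_+\to0 .$$

Order $U$ by score, breaking ties arbitrarily, and let $B^{(k)}$ consist of its first $k$ nodes. Both $L^*(B^{(k)})$ and $Z^*(B^{(k)})$ are nondecreasing in $k$. Applying the above on a finite grid of values of $k/n$, and then refining the grid, shows that both equal $k/n+o_P(1)$ uniformly in $k$. Hence $\widehat N(B^{(k)})/n=k/n+o_P(1)$ uniformly over $k\ge(1-\alpha+\eta)n$.

Every set $B_q\cap U$ with $q\ge q_U(1-\alpha+\eta)$ is of this form. Since $p\to1-\alpha$, the upper bound follows. ∎

*Proof of Theorem 4.2.* Write $\theta_i=\theta(\xi_i)$. Condition on the triplets, on the event $\sum_i\theta_i\le2n\int\theta$, whose probability tends to one. Implied constants depend only on $c$, $C$ and $\int\theta$.

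Let $p_{ij}$ be the edge probabilities, with $p_{ii}=0$. Put $\bar D_i=\sum_jp_{ij}$, $\bar P(i,j)=p_{ij}/\bar D_i$ and $b_i=\min(1,\rho_n\theta_i)$. For $j\ne i$ we have $b_i\lesssim p_{ij}\lesssim b_i\theta_j$. Therefore
$$\bar D_i\asymp nb_i\ge d,\qquad\sum_i\bar D_i\lesssim nd,\qquad\frac1n\lesssim\bar P(i,j)\lesssim\frac{\theta_j}n .$$
Any two rows of $\bar P$ share a constant amount of mass. So its nontrivial eigenvalues are bounded away from 1 in modulus.

We use the following result (Oliveira, 2010; Chung and Radcliffe, 2011). If edges are independent and $\min_i\bar D_i/\log n\to\infty$, then the ordered eigenvalues of $P$ and $\bar P$ differ uniformly by $O_P(\sqrt{\log n/\min_i\bar D_i})$. Together with Chernoff bounds, this gives a constant $\gamma<1$ such that, with probability tending to one,
$$\text{the graph is connected},\qquad\max_{j\ge2}|\lambda_j|\le\gamma,\qquad\bar D_i/2\le D_i\le2\bar D_i\ \text{ for all }i .$$

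On this event $\min_i\pi(i)\gtrsim1/n$ and $\beta\gtrsim1$. Also $\max_i\|P^t(i,\cdot)-\pi\|_{TV}\lesssim\sqrt n\,\gamma^t$. Since $m/\log n\to\infty$, the calibration segment starts within $o(1)$ of $\pi$, conditionally on training.

Fix $a>0$. The training segment contains a diverging number of stretches of length $O(\log n)$, each of which ends among the $\lceil an\rceil$ nodes of smallest degree with conditional probability $\gtrsim a$. So with probability tending to one, at most $\lceil an\rceil$ nodes have degree below $d_0$. Hence $|U|/n\to1$ in probability.

It remains to bound $\tau_r^2\le1+(1-\gamma)^{-2}\operatorname{tr}P^{2r}$. We have $\operatorname{tr}P^0=n$. Since $P^2(i,i)\le1/\min_jD_j$, we have $\operatorname{tr}P^2\lesssim n/d$. In $\operatorname{tr}P^4$, closed walks that repeat a node contribute at most $2\sum_iP^2(i,i)^2\lesssim n/d^2$. The others contribute at most
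$$16\sum_{i,j,k,l\text{ distinct}}\frac{A_{ij}A_{jk}A_{kl}A_{li}}{\bar D_i\bar D_j\bar D_k\bar D_l},$$
whose expectation is $\lesssim(n^{-1}\sum_i\theta_i)^4\lesssim1$.

Thus $\tau_r^2=O_P(1+n/d^r)=o_P(\ell^2)$. The conditions on $J$ and $\ell$ also give $\varepsilon\to0$. The hypotheses of Theorem 4.1 therefore hold in probability. Apply it conditionally on the population and the training segment, with $\eta/2$ in place of $\eta$. The result follows because $q^*(1-\alpha)\le q_U(1-\alpha)$, and $q_U(1-\alpha+\eta/2)\le q^*(1-\alpha+\eta)$ whenever $|U|\ge(1-\eta/2)n$. ∎

For the lower bound, let $\mathcal T_d$ be the Galton–Watson tree with Poisson($d$) offspring, uniform port numberings and i.i.d. data. A crawler's *transcript* is the record of everything it observes.

**Lemma B.1.** *Suppose $d/\log n\to\infty$, $M\ge1$ and $M(M+d)/n\to0$. Uniformly over level-0 strategies with at most $M$ moves:*

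*(a) The transcript on $G(n,d/n)$ is within $o(1)$ in total variation of the transcript on $\mathcal T_d$.*

*(b) The visited nodes of $G(n,d/n)$ induce a tree with probability $1-O(M^2d/n)-o(1)$.*

*Proof.* Fix the private randomness. We may assume that every move uses an unexplored port, since other moves reveal nothing. Let $\mathcal E$ be the event that all degrees lie in $[d/2,2d]$, so that $P(\mathcal E)\to1$.

*Repeated visits.* We use a switching argument (McKay, 1981). Condition on the transcript so far and on the true labels of the visited set $S$, where $|S|=k$. Fix an unexplored port at $v\in S$.

Consider a port-numbered graph in $\mathcal E$, consistent with this history, in which the port leads to some $v'\in S$. Choose an oriented edge $zz'$ with $z,z'\notin S$, $z\notin\mathcal N(v)$ and $z'\notin\mathcal N(v')$. For large $n$ there are at least $nd/2-4d(k+2d)\ge nd/4$ choices. Replace the edges $vv'$ and $zz'$ by $vz$ and $v'z'$, keeping the port numbers.

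This operation preserves the history, all degrees, and the probability of the port-numbered graph. Each resulting graph arises in at most $2dk$ ways, because the operation is undone by specifying one port in $S$. Hence
$$P(\text{the port leads into }S,\ \mathcal E\mid\text{history})\le8k/n.\tag{8}$$
A repeated visit therefore has probability $O(M^2/n)+o(1)$. By (8), the number of unexplored edges within $S$, multiplied by $\mathbf 1_{\mathcal E}$, has mean at most $16k^2d/n$. This proves (b). It also shows that the number $e(S)$ of edges within $S$ satisfies $E[e(S)\mathbf 1_{\mathcal E}]=O(M)$.

*Degrees.* Now condition also on the graph induced on $S$. The sets $\mathcal N(u)\setminus S$, for $u\in S$, are independent uniform subsets of $S^c$ of known sizes $n_u$. The edges within $S^c$ are still independent Bernoulli($d/n$) variables.

Given that the chosen port at $v$ leads to a new node $z$, the variable $D_z-1$ is thus a sum of independent Bernoulli variables. Their parameters are $n_u/(n-k)$ for $u\in S\setminus\{v\}$, and $d/n$ repeated $n-k-1$ times. Since $k^2=o(n)$, its mean $\mu$ satisfies
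$$|\mu-d|\lesssim\frac1n\Big\{d+\sum_{u\in S}|D_u-d|+e(S)\Big\}.$$

A sum of independent Bernoulli variables is within its largest parameter, in total variation, of the Poisson law with the same mean (Barbour and Hall, 1984). The Hellinger bound gives $\|\mathrm{Poi}(\mu)-\mathrm{Poi}(d)\|_{TV}\le|\mu-d|/\sqrt d$. So on $\mathcal E$, the conditional distance $\Delta_k$ between $D_z-1$ and $\mathrm{Poi}(d)$ satisfies
$$\Delta_k\lesssim\frac1n\Big\{d+d^{-1/2}\sum_{u\in S}|D_u-d|+e(S)\Big\}.$$
In both experiments, the new node has fresh data and a uniform entry port.

Couple the two experiments maximally at each step, and set $\Delta_k=0$ after the first failure or repeated visit. The seed degrees can be coupled with error $O(d/n)$. Before a failure, the observed degrees agree with those in $\mathcal T_d$. Whatever the strategy, successive non-root degrees there are i.i.d. $1+\mathrm{Poi}(d)$, so each has $E|D_u-d|\le1+\sqrt d$. Therefore
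$$E\Big[\mathbf 1_{\mathcal E}\sum_k\Delta_k\Big]\lesssim\frac{M(M+d)}n\to0,$$
and $\sum_k\Delta_k\to0$ in probability. For any $a>0$, stopping just before this sum exceeds $a$ bounds the probability of a degree mismatch by $a+P(\sum_k\Delta_k>a)$. This proves (a). ∎

*Proof of Theorem 4.3.* We first reduce to level 0.

For $r=1$, simulate the crawler by reporting every unexplored pair of visited nodes as non-adjacent. By Lemma B.1(b), the simulation is correct with probability tending to one.

For $r=2$, simulate each visit by following every port of the visited node, stopping after $M=\lceil2d(m+1)\rceil$ moves in total. This simulation is correct on $\mathcal E$.

In all three cases $M(M+d)/n\to0$, where $M=m$ for $r\le1$. Fix $\eta\in(0,1)$ and let $n'=\lfloor\eta n\rfloor$. Lemma B.1(a) applies to both $G(n,d/n)$ and $G(n',d/n')$, with the same tree $\mathcal T_d$. So the crawler, told in both cases that the size is $n$, has output distributions on these two graphs that are within $o(1)$ in total variation.

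Given $(x,y)$, form a population of size $n$ as follows. Start from $G(n',d/n')$ with its i.i.d. data and seed 1. Add a path on $n-n'$ further nodes, all with data $(x,y)$. Join one end of the path to a uniformly chosen node of $G(n',d/n')$.

This population is connected with probability $1-o(1)$. On $G(n',d/n')$, the crawler sees $O(md)=o(n)$ nodes with probability $1-o(1)$. It therefore misses the attachment node, and its transcript is unaffected by the path, with probability $1-o(1)$.

Apply (1) to this population. The test node lies on the path with probability at least $1-\eta$, so
$$1-\alpha-o(1)\le\eta+P_{G(n,d/n)}\big(y\in\widehat C(x)\big).$$
The error term does not depend on $(x,y)$. Letting $\eta\downarrow0$ proves the first claim, and integrating over $y$ proves the second. ∎
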